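\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the independence axioms for $q$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jurrius and Pellikaan showed that a $q$-matroid can be defined either by three axioms for its rank function or by four axioms for its independent spaces. We give a short proof of this theorem, over any field, without induction or case distinctions. The same method gives the axioms for bases, and it extends the theorem on independent spaces to all geometric lattices.
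\end{abstract}

This note gives a self-contained proof of the main theorem of Jurrius and Pellikaan \cite[Theorem 3.1]{JP}, the cryptomorphism between the rank function and the independent spaces of a $q$-matroid. Most of the work in their proof goes into deriving the independence axioms from the rank axioms, which is done by adding or removing one dimension at a time. We work with whole subspaces instead, using a single rule: the rank of a sum does not change when a summand is replaced by a subspace of it that has the same rank. One application of this rule gives the augmentation axiom (I3), and two more give the axiom (I4). \\

The proof consists of Lemmas \ref{replace} and \ref{augment} and the two parts that follow Lemma \ref{augment}. Remarks \ref{r-compare} and \ref{r-credit} say what it saves and which ingredients come from earlier work. The last two sections are applications of the method and are not needed for the main theorem.

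\section{Rank function}

Throughout, $E$ is a vector space of finite dimension over an arbitrary field. The notation $A\subseteq E$ always refers to a subspace, and the letters $x,y,z$ are reserved for subspaces of dimension $1$.

\begin{definition}[\cite{JP}]
Let $r$ assign an integer to each subspace of $E$. We call $(E,r)$ a \emph{$q$-matroid} if the following hold for all $A,B\subseteq E$:
\begin{itemize}
\item[(r1)] $0\leq r(A)\leq\dim A$.
\item[(r2)] $r(A)\leq r(B)$ whenever $A\subseteq B$.
\item[(r3)] $r(A+B)+r(A\cap B)\leq r(A)+r(B)$.
\end{itemize}
Its \emph{independent spaces} are the members of $\cI_r=\{I\subseteq E:r(I)=\dim I\}$, and its \emph{bases} are the independent spaces of dimension $r(E)$.
\end{definition}

The rule announced above is a standard consequence of (r2) and (r3). It is essentially the weak submodularity studied by Wild \cite{W08}.

\begin{lemma}\label{replace}
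Let $(E,r)$ be a $q$-matroid and let $I\subseteq A$ be subspaces with $r(I)=r(A)$. Then $r(I+B)=r(A+B)$ for every $B\subseteq E$.
\end{lemma}
\begin{proof}
The spaces $A$ and $I+B$ have sum $A+B$, and their intersection contains $I$. So (r2) and (r3) give
\[ r(A+B)+r(I)\leq r(A)+r(I+B). \]
Hence $r(A+B)\leq r(I+B)$, and the opposite inequality is (r2).
\end{proof}

\begin{example}
Let $K\subseteq L$ be fields and let $G$ be a generator matrix of a linear code in $L^n$. For $A\subseteq K^n$, let $V(A)$ be the $L$-span of $\{G\mathbf{a}^T:\mathbf{a}\in A\}$ and put $r(A)=\dim_L V(A)$. Then (r1) and (r2) are clear, and (r3) holds because $V(A+B)=V(A)+V(B)$ and $V(A\cap B)\subseteq V(A)\cap V(B)$. This is the $q$-matroid of a rank metric code \cite[Section 4]{JP}, described as in \cite[Section 3]{BCJ}. Here Lemma \ref{replace} says that $V(I)=V(A)$ implies $V(I+B)=V(A+B)$.
\end{example}

\section{Independent spaces}

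Let $\cI$ be a family of subspaces of $E$. We say that $I$ is \emph{maximal in $A$} if it is maximal under inclusion among the members of $\cI$ contained in $A$. If $\mathbf{0}\in\cI$, we put
\[ r_\cI(A)=\max\{\dim I:I\in\cI,\ I\subseteq A\}. \]

\begin{theorem}[Jurrius and Pellikaan]\label{main}
Consider the following conditions on a family $\cI$ of subspaces of $E$:
\begin{itemize}
\item[(I1)] $\cI$ is not empty.
\item[(I2)] Every subspace of a member of $\cI$ belongs to $\cI$.
\item[(I3)] Whenever $I,J\in\cI$ and $\dim I<\dim J$, we have $I+x\in\cI$ for some $x\subseteq J$ with $x\not\subseteq I$.
\item[(I4)] Whenever $I$ is maximal in $A$ and $J$ is maximal in $B$, some subspace of $I+J$ is maximal in $A+B$.
\end{itemize}
For every $q$-matroid $(E,r)$, the family $\cI_r$ satisfies (I1)--(I4), and $r_{\cI_r}=r$. \\
For every family $\cI$ satisfying (I1)--(I4), the pair $(E,r_\cI)$ is a $q$-matroid, and $\cI_{r_\cI}=\cI$.
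\end{theorem}

\begin{remark}\label{r-max}
Suppose (I1)--(I3) hold. Then a member $I\subseteq A$ of $\cI$ is maximal in $A$ if and only if $\dim I=r_\cI(A)$, because a member of larger dimension in $A$ would let us enlarge $I$ inside $A$. So the theorem is the same whether ``maximal'' refers to inclusion or to dimension. Ceria and Jurrius \cite[Section 3.1]{CJ} discuss the two readings.
\end{remark}

\begin{example}[{\cite[Section 4.1]{CJ}}]
Let $x,y,z$ be the three $1$-dimensional subspaces of $E=\mathbb{F}_2^2$. The family $\{\mathbf{0},x\}$ satisfies (I1)--(I3). It violates (I4), since $\mathbf{0}$ is maximal in $y$ and in $z$ but not in $y+z=E$.
\end{example}

We first prove augmentation, in a form where the second space need not be independent.

\begin{lemma}\label{augment}
Let $I$ be an independent space of a $q$-matroid $(E,r)$ and let $A\subseteq E$ with $r(A)>\dim I$. Then $I+x$ is independent for some $x\subseteq A$ with $x\not\subseteq I$.
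\end{lemma}
\begin{proof}
Among the subspaces $F\supseteq I$ with $r(F)=r(I)$, take one of largest dimension. By (r2) we have $A\not\subseteq F$, so we can pick $x\subseteq A$ with $x\not\subseteq F$. By Lemma \ref{replace} and the choice of $F$,
\[ r(I+x)=r(F+x)>r(F)=\dim I. \]
Ranks are integers, so (r1) forces $r(I+x)=\dim I+1=\dim(I+x)$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{main})]
There is one part for each direction. \\
$\bullet$ Part 1: $r\to\cI$. Let $(E,r)$ be a $q$-matroid and write $\cI=\cI_r$. By (r1) we have $\mathbf{0}\in\cI$, which gives (I1). For (I2), let $I\subseteq J$ with $J\in\cI$ and write $J=I\oplus C$. By (r3) and (r1),
\[ \dim I+\dim C=r(J)\leq r(I)+r(C)\leq r(I)+\dim C, \]
so $r(I)=\dim I$. Axiom (I3) is Lemma \ref{augment} with $A=J$.

If $I$ is maximal in $A$, then $r(A)\leq\dim I$ by Lemma \ref{augment}. Together with (r2) this shows that
\begin{equation}\label{eq-max}
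r(A)=r(I)=\dim I\quad\text{whenever $I$ is maximal in $A$.}
\end{equation}
In particular $r=r_\cI$.

For (I4), let $I$ be maximal in $A$ and $J$ maximal in $B$, and take any $K$ that is maximal in $I+J$. By \eqref{eq-max} and two applications of Lemma \ref{replace},
\[ \dim K=r(I+J)=r(A+J)=r(A+B). \]
Since $r=r_\cI$, no member of $\cI$ in $A+B$ has larger dimension than $K$. So $K$ is maximal in $A+B$. \\
$\bullet$ Part 2: $\cI\to r$. Let $\cI$ satisfy (I1)--(I4). Then $\mathbf{0}\in\cI$ by (I1) and (I2), so $r=r_\cI$ is defined. Its definition gives (r1) and (r2) at once, and shows that $r(A)=\dim A$ exactly when $A\in\cI$.

For (r3), take $N$ maximal in $A\cap B$. Enlarge it to a space $I$ that is maximal in $A$, and also to a space $J$ that is maximal in $B$. By Remark \ref{r-max}, the dimensions of $N$, $I$ and $J$ are $r(A\cap B)$, $r(A)$ and $r(B)$. By (I4) and the same remark, $I+J$ has a subspace of dimension $r(A+B)$. Since $N\subseteq I\cap J$, we get
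\[ r(A+B)+r(A\cap B)\leq\dim(I+J)+\dim(I\cap J)=r(A)+r(B). \qedhere \]
\end{proof}

\begin{remark}\label{r-compare}
The proof in \cite{JP} rests on seven auxiliary statements: Lemma 2.3 and Propositions 2.5, 2.6 and 3.6--3.9. There, (I3) comes from an induction (Proposition 2.5), while (I4) takes a descent through subspaces of codimension $1$, a second induction and a symmetrization (Propositions 3.6--3.8). The identity $r=r_{\cI_r}$ then needs a separate argument. Above, the choice of $F$ replaces the first induction, one displayed line replaces Propositions 3.6--3.8, and $r=r_{\cI_r}$ is obtained on the way.

The later papers \cite{BCJ,CJ,GLJ} build on the theorem of \cite{JP}. Gorla and Salizzoni \cite[Proposition 2.16]{GS} prove a version for finite complemented modular lattices, which covers finite fields. They prepare for it by generalizing \cite[Lemma 1.3.3]{Ox}, the classical counterpart of \cite[Proposition 2.5]{JP}. We have not compared our argument with theirs line by line, but we show in Section \ref{sec-lattices} that ours needs neither finiteness nor modularity.
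\end{remark}

\begin{remark}\label{r-credit}
The proof of (I2) and the whole of Part 2 are the classical matroid arguments, as adapted in \cite{JP}. We have only condensed them. The statement of Lemma \ref{augment} is a form of \cite[Proposition 2.5]{JP}. The space $F$ in its proof is the closure of $I$, in the description given by Wild \cite{W05} (see also \cite[Section 3.1]{AD}), although we never need to know that $F$ is unique. Augmenting $I$ from outside its closure is also the idea behind the axiom (nI3) of Ceria and Jurrius \cite[Section 4]{CJ}, which they derive by applying (I4) repeatedly.
\end{remark}

\section{Bases}

The choice of $F$ also gives a quick proof of the second cryptomorphism of Jurrius and Pellikaan \cite[Theorem 6.1]{JP}. Ceria and Jurrius \cite[Section 7.2]{CJ} pointed out a gap in the original argument and closed it by deducing (I3) from the fourth axiom. We follow their plan, with one step in place of their iteration. As in \cite{CJ}, a \emph{maximal intersection} of a family $\cB$ with $A$ is a space of largest dimension in $\{A\cap B:B\in\cB\}$.

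\begin{theorem}\label{bases}
A family $\cB$ of subspaces of $E$ is the family of bases of a $q$-matroid if and only if it satisfies:
\begin{itemize}
\item[(B1)] $\cB$ is not empty.
\item[(B2)] No member of $\cB$ properly contains another.
\item[(B3)] Whenever $B_1,B_2\in\cB$ and $A\supseteq B_1\cap B_2$ has codimension $1$ in $B_1$, we have $A+y\in\cB$ for some $y\subseteq B_2$.
\item[(B4)] Whenever $I$ and $J$ are maximal intersections of $\cB$ with subspaces $A$ and $B$, the space $I+J$ contains a maximal intersection of $\cB$ with $A+B$.
\end{itemize}
In that case the independent spaces are the subspaces of the members of $\cB$.
\end{theorem}
\begin{proof}
Let $\cI$ consist of all subspaces of members of $\cB$. A member of $\cI$ in $A$ lies in $A\cap B$ for some $B\in\cB$, and $A\cap B\in\cI$. So the maximal intersections with $A$ are the members of $\cI$ in $A$ of dimension $r_\cI(A)$. By Remark \ref{r-max}, (B4) and (I4) are therefore equivalent as soon as $\cI$ satisfies (I1)--(I3). Note also that the bases of a $q$-matroid are its independent spaces that are maximal in $E$, by Theorem \ref{main} and Remark \ref{r-max}. \\
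$\bullet$ Part 1: $r\to\cB$. Let $\cB$ be the family of bases of $(E,r)$. The last observation gives (B1) and (B2), and with (I2) it gives $\cI=\cI_r$. Hence (B4) holds. For (B3), apply (I3) to $A$ and $B_2$ to get an independent space $A+y$ of dimension $r(E)$. \\
$\bullet$ Part 2: $\cB\to r$. Let $\cB$ satisfy (B1)--(B4). Then (I1) and (I2) are clear. For (I3), let $I,J\in\cI$ with $\dim I<\dim J$, and take $F\supseteq I$ of largest dimension with $r_\cI(F)=\dim I$. Then $J\not\subseteq F$, so we can pick $x\subseteq J$ with $x\not\subseteq F$. Now $I$ and $x$ are maximal intersections with $F$ and $x$. By (B4), $I+x$ contains a member of $\cI$ of dimension $r_\cI(F+x)>\dim I$, and this member must be $I+x$ itself. So (I3) holds, and with it (I4). By Theorem \ref{main}, $\cI$ is the family of independent spaces of a $q$-matroid. Its bases are the maximal members of $\cI$, which by (B2) are the members of $\cB$.
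\end{proof}

\section{Towards other lattices}\label{sec-lattices}

As explained in \cite{JP}, the rank axioms on complemented modular lattices go back to Crapo \cite{Cr}. Our proof asks less of the lattice. Call a graded lattice of finite height \emph{geometric} if every element is a join of atoms and the height function $h$ satisfies
\begin{equation}\label{eq-semi}
h(A\vee B)+h(A\wedge B)\leq h(A)+h(B).
\end{equation}
The lattice may have infinitely many elements.

\begin{proposition}
Theorem \ref{main} holds in every geometric lattice, when sum, intersection, dimension and $1$-dimensional subspace are read as join, meet, height and atom.
\end{proposition}
\begin{proof}
The height is bounded and strictly increasing. Beyond this, the proof of Theorem \ref{main} and its lemmas uses four facts about subspaces, and each carries over.
\begin{enumerate}
\item If $A\not\leq F$, there is an atom $x\leq A$ with $x\not\leq F$. This holds because $A$ is a join of atoms.
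\item If $x\not\leq I$ is an atom, then $h(I\vee x)=h(I)+1$. This follows from \eqref{eq-semi}.
\item If $I\leq J$, then $J=I\vee C$ for some $C$ with $h(I)+h(C)=h(J)$. By the first two facts, $J$ is the join of $I$ and $h(J)-h(I)$ atoms. By \eqref{eq-semi}, the join $C$ of these atoms has the required height.
\item The last step of Part 2 needs only $h(I\vee J)+h(I\wedge J)\leq h(I)+h(J)$, which is \eqref{eq-semi}. \qedhere
\end{enumerate}
\end{proof}

The assumption on atoms cannot simply be dropped. On a chain of three elements, the rank functions with values $0,0,0$ and $0,0,1$ have the same independent elements. Alfarano and Degen \cite{AD} give examples of this kind, and describe rank functions with unit increase on finite modular lattices by their cyclic flats and the ranks of these.

\end{document}
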